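\documentclass[nofootinbib,amsmath,amssymb,preprint,aps]{revtex4}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{\mathbb{Z}}
\def\H{{\cal H}}

\begin{document}

\title{Homogeneity and changes of potential in geometrothermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the group generated by Legendre transformations and changes of representation for systems with at least two degrees of freedom. It contains all invertible monomial changes of variables, so every generalized homogeneous system with commensurable weights is an ordinary system in another potential. We then decide when homogeneity can fix an invariant metric. If even one proper partial Legendre transformation is admitted together with the changes of representation, no invariant metric exists, however it depends on the weights and on finitely many derivatives of the fundamental equation. If only the total Legendre transformation is admitted, or if the representation is kept fixed, invariant metrics exist. In each of these cases we find an explicit one and prove that it is unique within a natural class.
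\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

A thermodynamic system can be studied geometrically once its space of equilibrium states carries a metric. The early proposals of Rao \cite{rao}, Weinhold \cite{wei} and Ruppeiner \cite{rup} are each tied to one potential. Geometrothermodynamics (GTD) was designed to remove this dependence \cite{quev07}. It starts from a phase space ${\cal T}$ with coordinates $(\Phi,E^a,I_a)$, $a=1,\dots,n$, and contact form $\Theta=d\Phi-\sum_aI_adE^a$. A system is an $n$-dimensional submanifold ${\cal E}$ on which $\Theta$ vanishes, and a fundamental equation $\Phi(E^a)$ defines one through $I_a=\Phi_{,a}$. We assume $n\geq2$ throughout and write all sums explicitly.

There are two standard ways to change the potential. For a nonempty set $P\subset\{1,\dots,n\}$, the Legendre transformation $L_P$ is
\be
\tilde\Phi=\Phi-\sum_{a\in P}E^aI_a\ ,\qquad \tilde E^a=I_a\ ,\quad \tilde I_a=-E^a\quad(a\in P)\ .
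\ee
It is called total, and denoted by $L$, if $P$ contains every index. Otherwise we call it proper. The change of representation $R_a$ exchanges $\Phi$ with $E^a$:
\be
\tilde\Phi=E^a\ ,\quad \tilde E^a=\Phi\ ,\quad \tilde I_a=1/I_a\ ,\quad \tilde I_b=-I_b/I_a\quad(b\neq a)\ .
\ee
All the $R_a$ follow from the exchange of energy and entropy if the order in which the $E^a$ are listed is regarded as irrelevant.

The metrics used in GTD are
\be
G^{I/II}=\Theta^2+\Big(\sum_a\xi_aE^aI_a\Big)\sum_b\chi_b\,dE^bdI_b\ ,\quad
G^{III}=\Theta^2+\sum_a\xi_a(E^aI_a)^{2k+1}dE^adI_a\ ,
\ee
with $\chi_b=\pm1$, $k\in\Z$ and free constants $\xi_a$. Quevedo, Quevedo and S\'anchez \cite{qqs17} considered fundamental equations with
\be
\Phi(\lambda^{\beta_a}E^a)=\lambda^{\beta_\Phi}\Phi(E^a)\ ,
\label{hom}
\ee
and separated ordinary (homogeneous) systems from non-ordinary ones such as black holes. They proposed the choice $\xi_a=\beta_a$, for which Euler's identity gives
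\be
g^{I/II}=\beta_\Phi\Phi\sum_a\chi_a\,dE^adI_a
\label{gold}
\ee
on ${\cal E}$. This prescription was later extended to $G^{III}$ and is the current form of the theory \cite{qqs19,qq23,quev26}.

The weights, however, depend on the potential. A Legendre transformation replaces $\beta_a$ by $\beta_\Phi-\beta_a$ for $a\in P$ \cite{bel}. Applying Eq.~(\ref{gold}) to the total transform $\tilde\Phi$ gives the original metric multiplied by $-\tilde\Phi/\Phi$, which is not constant even for the Kerr--Newman black hole. The resulting dependence of the curvature on the potential is tabulated in Ref.~\cite{lad26}.

The closest earlier study of this problem is that of Bravetti, L\'opez-Monsalvo, Nettel and Quevedo \cite{blnq}. For homogeneous systems, they showed that the family $G^{III}$ is incompatible with a change of representation. They also constructed a metric invariant under $L$ and one chosen $R_a$. Their argument concerns these particular families, and leaves open whether some other metric can be fully invariant.

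Here we settle this question without an ansatz. In Sec.~\ref{sec:grp}, we compute the group generated by the $L_P$ and $R_a$. In Sec.~\ref{sec:ext}, we classify the weights up to changes of potential. In Sec.~\ref{sec:obs}, we prove that no metric of any finite order is invariant under the $R_a$ and a proper $L_P$. In Sec.~\ref{sec:ide}, we use the thermodynamic identities to fix the metric in the two cases that remain. Sec.~\ref{sec:con} contains the conclusions.

\section{Changes of thermodynamic potential}
\label{sec:grp}

Both operations become simple in the variables
\be
q^0=\Phi\ ,\quad q^a=E^a\ ,\quad \theta^i=\ln|q^i|\ ,\qquad x_0=\Phi\ ,\quad x_a=-E^aI_a\ ,
\ee
where $i=0,\dots,n$, and $\Theta=x\cdot d\theta$. Only the kernel of $\Theta$ matters. As in the homogeneous formulation of Refs.~\cite{bv,vsm}, we therefore regard $x$ as homogeneous coordinates of a point $[x]\in\mathbb{RP}^n$. The phase space is now the set of pairs $(q,[x])$ with all $q^i\neq0$. For a set of indices $N$, we write $x_N=\sum_{i\in N}x_i$.

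The map $R_a$ interchanges the indices $0$ and $a$ in both $q$ and $x$, so the $R_a$ generate all permutations. With $N=\{0\}\cup P$, the map $L_P$ reads
\be
\tilde x_0=x_N\ ,\quad \tilde x_a=-x_a\ ,\qquad
\tilde q^0=\frac{x_N}{x_0}\,q^0\ ,\quad \tilde q^a=-\frac{x_a}{x_0}\frac{q^0}{q^a}\qquad(a\in P)\ .
\label{leg}
\ee

Let $h(u)=u\ln|u|$. Let ${\cal W}$ be the additive group of functions
\be
W=\sum_\alpha m_\alpha h(\ell_\alpha)\ ,\qquad m_\alpha\in\Z\ ,\qquad \sum_\alpha m_\alpha\ell_\alpha=0\ ,
\ee
where the $\ell_\alpha(x)$ are primitive integer linear forms. Each $W$ is homogeneous of degree one. Gradients of such functions are familiar from the Horn--Kapranov uniformization \cite{kap}. For $A\in GL(n+1,\Z)$ and $W\in{\cal W}$, we denote by $(A,W)$ the contact transformation
\be
\tilde x=Ax\ ,\qquad \tilde\theta=(A^T)^{-1}\big(\theta+\nabla W(x)\big)\ .
\label{pair}
\ee
Each $\tilde q^i$ is then, up to sign, a monomial in the $q^j$ and $\ell_\alpha$ with integer exponents. The map is birational, and it is regular wherever no $\ell_\alpha$ vanishes. The sign changes $q^i\to-q^i$ at fixed $x$ are mere conventions. We include them in all groups and omit them from the notation.

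The composition law is
\be
(A_2,W_2)(A_1,W_1)=(A_2A_1,\,W_1+W_2\circ A_1)\ .
\label{comp}
\ee
We call $(1,W)$ a \emph{twist}. Twists add, and conjugation by an element with matrix $A$ replaces $W$ by $W\circ A$. Taking logarithms in Eq.~(\ref{leg}) gives
\be
L_P=(A_P,V_N)\ ,\qquad V_N=h(x_N)-\sum_{i\in N}h(x_i)\ ,\qquad V_N\circ A_P=-V_N\ ,
\label{LP}
\ee
where $A_P$ is the linear map in Eq.~(\ref{leg}). For the $R_a$ we have $W=0$.

Let $\Gamma_P$ be the group generated by $L_P$ and all the $R_a$, and let $\Gamma$ be the group generated by all the $\Gamma_P$. Suppose first that $L_P$ is proper, so that $p=|P|\leq n-1$. Write $D_N$ for the matrix that reverses the signs of the $x_i$ with $i\in N$. Then $A_P=D_N\rho$, where $\rho$ sends $x_0$ to $-x_N$ and fixes the other coordinates.

For $a\in P$, both $\rho$ and $R_a$ act as transpositions of the $p+2$ quantities $x_i$ $(i\in N)$ and $-x_N$. Their product has order three, and both commute with $D_N$. Equations (\ref{comp}) and (\ref{LP}) give
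\be
d_N:=(L_PR_a)^3=(D_N,V_N)\ .
\ee
By conjugating with permutations, we obtain $d_N\in\Gamma_P$ for every set $N$ of $p+1$ indices.

Choose a set $C$ of $p$ indices and two different indices $i,j\notin C$. This is possible precisely because $L_P$ is proper. With $s=x_C$, we find
\be
d_{C\cup\{j\}}\,d_{C\cup\{i\}}=\big(D_{\{i,j\}},\ h(x_i+s)+h(x_j-s)-h(x_i)-h(x_j)\big)\ .
\label{dd}
\ee
The square of this element is the twist
\be
f(x_i)-f(x_j)\ ,\qquad f(u)=h(u+s)-h(u-s)\ .
\label{twist}
\ee

Next, let $e_{il}(m)$ denote the matrix $x_i\to x_i+mx_l$. Given $i\neq l$, choose a set $N$ of $p+1$ indices containing $i$ and $l$, and an index $j\notin N$. The reflection $\rho_i:x_i\to-x_N$ and the matrix $D_{\{l,j\}}$ both occur in $\Gamma_P$, and
\be
\rho_i\,D_{\{l,j\}}\,\rho_i\,D_{\{l,j\}}=e_{il}(-2)\ .
\label{elem}
\ee
Thus all the $e_{il}(2m)$ occur as matrices of elements of $\Gamma_P$.

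To find the full group, take $p=1$ and let $\bar\Gamma$ be the group of matrices of $\Gamma$. It is generated by the transpositions and the maps $t_{ij}:(x_i,x_j)\to(x_i+x_j,-x_j)$. Each generator involves only two indices. It therefore either commutes with $D_{\{l\}}$, or is conjugated by $D_{\{l\}}$ in the same way as by $D_{\{l,m\}}\in\bar\Gamma$, where $m$ is a third index.

Hence $\bar\Gamma$ has index at most two in the group obtained by adjoining $D_{\{l\}}$. That group contains $e_{ij}(1)=D_{\{j\}}t_{ij}$ and equals $GL(n+1,\Z)$. A subgroup of index at most two contains all commutators, and $e_{ij}(1)$ is the commutator of $e_{il}(1)$ and $e_{lj}(1)$. Since $\bar\Gamma$ also contains a transposition, $\bar\Gamma=GL(n+1,\Z)$.

Multiplying Eq.~(\ref{dd}), with $C=\{l\}$, on the left by $d_{\{i,j\}}$ gives the twist
\be
h(x_i+x_l)+h(x_j-x_l)-h(x_i+x_j)\ .
\ee
By conjugation, $h(\ell)+h(\ell')-h(\ell+\ell')$ is a twist of $\Gamma$ whenever $\ell$ and $\ell'$ belong to a basis of the integer forms. For primitive $\ell=\sum a_ix_i$, put $\delta(\ell)=h(\ell)-\sum a_ih(x_i)$. Then $\delta(x_i)=0$ and $\delta(-\ell)=-\delta(\ell)$. Modulo twists of $\Gamma$, the map $\delta$ is additive on two members of a basis.

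Every basis is reached from the standard one by sign changes and such additions, so every $\delta(\ell)$ is a twist of $\Gamma$. Finally, each $W\in{\cal W}$ equals $\sum m_\alpha\delta(\ell_\alpha)$. We have proved the following.

\begin{theorem}
\label{th:grp}
The group $\Gamma$ consists of all pairs $(A,W)$. Modulo sign changes,
\[
\Gamma\cong{\cal W}\rtimes GL(n+1,\Z)\ .
\]
In particular, every monomial change $\tilde q^i=\prod_j(q^j)^{B_{ij}}$ with $B\in GL(n+1,\Z)$ is a finite product of Legendre transformations and changes of representation.
\end{theorem}

The total transformation behaves differently. The matrices of $L$ and the $R_a$ permute, up to an overall sign, the $n+2$ quantities $x_0,\dots,x_n,-\sum x_i$. Moreover, the relation $W=\frac12(V-V\circ A)$, with $V=V_{\{0,\dots,n\}}$, holds for these generators and is preserved by Eq.~(\ref{comp}). The group generated by $L$ and the $R_a$ is therefore finite. So is the group generated by the $L_P$ alone, since they commute and have order four.

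\section{Extensivity in different potentials}
\label{sec:ext}

Let $\beta=(\beta_0,\dots,\beta_n)\neq0$, with $\beta_0=\beta_\Phi$. Condition (\ref{hom}) says that ${\cal E}$ is tangent to the scaling field
\be
X=\sum_i\beta_i\frac{\partial}{\partial\theta^i}\ ,
\ee
where the derivatives are taken at fixed $[x]$. The equation $\Theta(X)=0$ is the generalized Euler identity $\beta\cdot x=0$. Since $W$ does not depend on $\theta$, the transformation (\ref{pair}) changes the weights by
\be
\tilde\beta=(A^T)^{-1}\beta\ .
\label{weights}
\ee

The additive group $\langle\beta\rangle=\Z\beta_0+\dots+\Z\beta_n\subset\mathbb R$ is unchanged by Eq.~(\ref{weights}). Conversely, two weight vectors with the same group define two surjections of $\Z^{n+1}$ onto one free abelian group. Both surjections split, and their kernels have the same rank. They therefore differ by an automorphism of $\Z^{n+1}$. By Theorem~\ref{th:grp}, this automorphism is realized in $\Gamma$ by a monomial map, which is regular wherever no $q^i$ vanishes.

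Commensurable weights can be normalized so that $\langle\beta\rangle=\Z$, and can then be carried to $(1,\dots,1)$. The graph of the fundamental equation is mapped to a hypersurface invariant under uniform dilations. Solving locally for one variable gives a homogeneous function of degree one.

\begin{theorem}
\label{th:ord}
Two weight vectors are related by a change of potential in $\Gamma$ if and only if they generate the same additive subgroup of $\mathbb R$. In particular, every system with commensurable weights is locally an ordinary system of degree one in a suitable potential.
\end{theorem}

As an example, consider the Kerr--Newman black hole, with $dM=TdS+\Omega dJ+\phi dQ$ and
\be
M^2=\frac{\pi J^2}{S}+\frac{(S+\pi Q^2)^2}{4\pi S}\ .
\ee
Put ${\cal G}=M-TS-\Omega J-\phi Q$, $\psi=(M-{\cal G})/Q$, $\hat S=S/Q$ and $\hat J=J/Q$. Five steps suffice:
\be
\begin{array}{c|c|c|c}
\text{step}&\text{potential}&\text{variables}&\text{weights}\\ \hline
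 &M&S,\ J,\ Q&(1;2,2,1)\\
L&{\cal G}&T,\ \Omega,\ \phi&(1;-1,-1,0)\\
R_3&\phi&T,\ \Omega,\ {\cal G}&(0;-1,-1,1)\\
L_{\{1,2\}}&\psi&-\hat S,\ -\hat J,\ {\cal G}&(0;1,1,1)\\
R_3&{\cal G}&-\hat S,\ -\hat J,\ \psi&(1;1,1,0)\\
L_{\{3\}}&M&-\hat S,\ -\hat J,\ -Q&(1;1,1,1)
\end{array}
\ee
The final fundamental equation,
\be
M^2=\frac{\pi \hat J^2Q}{\hat S}+\frac{Q(\hat S+\pi Q)^2}{4\pi\hat S}\ ,
\ee
makes $M$ homogeneous of degree one. It was known that homogeneity can be produced by replacing variables with powers of themselves \cite{azr14}, a substitution whose physical legitimacy has been disputed \cite{qqs19}. Theorem~\ref{th:ord} uses only the two standard operations.

\section{Obstruction to invariant metrics}
\label{sec:obs}

We now consider the most general local way of attaching a tensor to a system. Let ${\cal U}$ be any open set of $k$-jets of systems, with $k\geq1$. A \emph{prescription} assigns continuously to each $z\in{\cal U}$ a covariant tensor $g(z)$ on the tangent space of the system. It is \emph{invariant} under a group if
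\be
\gamma^*g(\gamma z)=g(z)
\label{inv}
\ee
for every element $\gamma$ that is regular at the base point of $z$, whenever $z$ and $\gamma z$ lie in ${\cal U}$. All metrics induced from ${\cal T}$ are prescriptions with $k=1$, and their curvature scalars are prescriptions with $k=3$.

A \emph{weighted prescription} is a family $g_\beta$, each member defined on an open set of jets of systems with weights $\beta$. In Eq.~(\ref{inv}), the weights are then transformed by Eq.~(\ref{weights}). We assume no regularity in $\beta$. If a prescription is continuous on a dense open set of jets, or of pairs $(\beta,z)$, invariance under the generators implies invariance under the group by continuity.

Fix a proper $L_P$. We first show that the twists of $\Gamma_P$ approximate arbitrary functions. Take any $x\neq0$, and let ${\cal J}$ be the finite-dimensional space of $(k+1)$-jets at $x$ of homogeneous functions of degree one. Let ${\cal C}\subset{\cal J}$ be the closure of the jets of those twists of $\Gamma_P$ that are regular at $x$. It is a closed additive subgroup, so its identity component ${\cal C}_0$ is a linear subspace.

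The forms $x_C$ with $|C|=p$ span all linear forms. We can therefore choose $C$ such that $s=x_C$ is nonzero at $x$. Choose $i,j\notin C$ as before. For $m\in\Z$, let $Y_m$ be the space of real linear forms $\lambda=\sum\lambda_lx_l$ with $\lambda_i=2m\lambda_j$. Note that $s\in Y_m$.

By Eq.~(\ref{elem}), we may conjugate the twist (\ref{twist}) by $x_i\to x_i+\ell$, for any $\ell\in Y_0$ with even integer coefficients. We subtract two such twists and conjugate once more by $e_{ji}(2m)$. None of these substitutions changes $s$. It follows that
\be
f(x_i+\ell)-f(x_i+\ell')
\label{tw2}
\ee
is a twist of $\Gamma_P$ for all $\ell,\ell'\in Y_m$ with even integer coefficients.

These forms make up a lattice in $Y_m$. Given $v\in Y_m$ with $v(x)\neq0$, we can thus choose them so that $\ell/\tau\to v$ and $\ell'/\tau\to s$ as $\tau\to\infty$. For large $\tau$, the twist (\ref{tw2}) is regular at $x$. Since
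\be
f(u)=s\int_{-1}^{1}\big(1+\ln|u+ws|\big)\,dw\ ,
\ee
it converges near $x$, with all derivatives, to $2s\ln|v/s|$.

Taking $v=s+\epsilon\lambda$, we see that ${\cal C}_0$ contains the jet of $2s\ln(1+\epsilon\lambda/s)$ for all small $\epsilon$. Differentiating in $\epsilon$ shows that it contains the jets of $s^{1-r}\lambda^r$ for all $r\geq1$ and $\lambda\in Y_m$. These jets are polynomial in $\lambda$, and a polynomial that vanishes on infinitely many distinct hyperplanes $Y_m$ is zero. The conclusion therefore holds for every linear form $\lambda$. The powers $\lambda^r$ span the homogeneous polynomials of degree $r$, and on the hyperplane $s=1$ these restrict to all polynomials of degree at most $r$. Hence
\be
{\cal C}={\cal J}\ .
\label{dense}
\ee

To apply this result, we describe systems by generating functions. Call a jet \emph{generic} if the projection of the system to $[x]$ has rank $n$, or rank $n-1$ in the weighted case. This is a transversality condition on the tangent space. Generic jets are therefore dense among the jets with a given base point.

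On a system, $K=x\cdot\theta$ satisfies $dK=\theta\cdot dx$. A generic system thus has the form
\be
\theta=\nabla K(x)\ ,
\label{gen1}
\ee
with $K$ homogeneous of degree one. In the weighted case, $K$ is constant along $X$ and defines a function on the hyperplane $\beta\cdot x=0$. Its differential determines $\theta$ modulo $\beta$. Extending $K$ homogeneously off the hyperplane, we obtain
\be
\theta=\nabla K(x)+t\beta\ ,\qquad \beta\cdot x=0\ ,
\label{gen2}
\ee
and the extension can be chosen so that $t=0$ at the base point. Conversely, every such $K$ defines a system. Its $k$-jet is determined by the $(k+1)$-jet of $K$ and the signs of the $q^i$.

Let $g$ be invariant under $\Gamma_P$, and let $\hat g$ denote its expression in the parameters $[x]$, or $([x],t)$. A twist replaces $K$ by $K+W$ and changes neither the parameters nor the weights. It therefore leaves $\hat g$ unchanged. By Eq.~(\ref{dense}), twists and sign changes carry any generic jet arbitrarily close to any other with the same $[x]$. By continuity,
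\be
\hat g\ \text{at the base point depends only on}\ [x]\ \text{and, if present,}\ \beta\ .
\label{key}
\ee

Consider the weighted case first. Replace $K$ by $K+(\beta\cdot x)u(x)$, where $u$ has degree zero and vanishes at the base point. The system and its base point stay the same, but the parameter $t$ is shifted by $-u$. By Eq.~(\ref{key}), $\hat g$ is invariant under all shears $v\to v+du(v)\,\partial_t$. Here $v$ is tangent to the projectivized hyperplane $\beta\cdot x=0$, which has dimension $n-1\geq1$. For a symmetric tensor of rank two, this gives
\be
2\,du(v)\,\hat g(\partial_t,v)+du(v)^2\,\hat g(\partial_t,\partial_t)=0\ .
\ee
Since $du(v)$ is arbitrary for $v\neq0$, both coefficients vanish. But $\partial_t=X$, so $g(X,\cdot)=0$.

In the unweighted case, $\hat g$ is a continuous tensor on an open set ${\cal V}\subset\mathbb{RP}^n$. Take $[x]\in{\cal V}$ lying on no rational hyperplane. Every $(A,W)\in\Gamma_P$ is regular there and preserves genericity. If $[Ax]\in{\cal V}$, a further twist and sign change move the image of a generic jet into ${\cal U}$. Thus $A^*\hat g=\hat g$ at $[x]$.

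We now use the theorem of Tits \cite{tits} that, for $n+1\geq3$, the matrices $e_{il}(2)$ generate a group containing all matrices of $SL(n+1,\Z)$ congruent to the identity modulo $4$. Choose an integer vector $x_*$ with $[x_*]\in{\cal V}$, and a nonzero integer form $\ell$ with $\ell(x_*)=0$. By Eq.~(\ref{elem}), the matrices
\be
A_mx=x+4m\,\ell(x)\,x_*
\ee
occur in $\Gamma_P$. In an affine chart centered at $[x_*]$, they act as $y\to y/(1+4m\ell(y))$. Since $\ell(x)\neq0$, we have $[A_mx]\to[x_*]$, and the derivative at $[x]$ tends to zero.

It follows that $\hat g([x])=\hat g([x_*])$ for a scalar, and $\hat g([x])=0$ for a tensor of positive rank. The points $[x]$ considered are dense, as are the generic jets, so all these conclusions extend by continuity.

\begin{theorem}
\label{th:no}
Let $L_P$ be any proper Legendre transformation. Consider prescriptions of any finite order that are invariant under $\Gamma_P$.

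(i) Without weights, every scalar is one constant, common to all systems, and every tensor of positive rank vanishes.

(ii) With weights, every symmetric tensor of rank two satisfies $g_\beta(X,\cdot)=0$, and so is nowhere a metric. Every scalar depends only on $\beta$ and the ratios $E^aI_a/\Phi$.
\end{theorem}

The statements about scalars show that nothing is gained by asking only for the curvature to be invariant. An invariant curvature scalar would be independent of all response functions.

The restriction to proper transformations is sharp. For either of the two finite groups of Sec.~\ref{sec:grp}, we can average a positive definite metric of the phase space over the group. This gives an invariant metric away from finitely many hypersurfaces. Nor can the family of the $R_a$ be reduced to a single exchange. For $n=2$, with $u=x_0/x_2$ and $v=x_1/x_2$, the flat metric $du^2+du\,dv+dv^2$ is invariant under $L_{\{1\}}$, $L_{\{2\}}$ and $R_1$.

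\section{Thermodynamic identities and invariant metrics}
\label{sec:ide}

We now show how the weights fix a metric for each of the two finite groups. Write
\be
\H=\sum_adE^adI_a=\sum_{a,b}\Phi_{,ab}\,dE^adE^b\ .
\ee
The Gibbs--Duhem relation gives $\sum_b\Phi_{,ab}\beta_bE^b=(\beta_\Phi-\beta_a)I_a$. Contracting it with $\beta_aE^a$ and using Euler's identity, we obtain
\be
F_\beta:=\H(X,X)=\sum_a\beta_a(\beta_\Phi-\beta_a)E^aI_a=\sum_{i=0}^n\beta_i^2x_i\ .
\label{second}
\ee

Consider first the group generated by $L$ and the $R_a$. Introduce the $(n+2)$-vectors
\be
y=\Big(x_0,\dots,x_n,-\sum_ix_i\Big)\ ,\qquad c=(\beta_0,\dots,\beta_n,0)-\bar\beta\,(1,\dots,1)\ ,
\ee
where $y_0=\Phi$ and $\bar\beta$ is chosen so that $\sum c_i=0$. We also have $\sum y_i=0$, and Euler's identity becomes $c\cdot y=0$. Let $\pi_{ij}$ be the transposition of two components. Substitution and the first law give
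\be
\begin{split}
R_a:&\quad(\H,y,c)\to(-\H/I_a,\ -\pi_{0a}y/I_a,\ \pi_{0a}c)\ ,\\
L:&\quad(\H,y,c)\to(-\H,\ -\pi_{0,n+1}y,\ -\pi_{0,n+1}c)\ .
\end{split}
\label{law}
\ee
The first rule contains the known conformal relation between the Weinhold and Ruppeiner metrics \cite{sni}.

Since $\H$ and $y$ acquire the same factor, an expression linear in $y$ belongs in the denominator, rather than in the numerator as in Eq.~(\ref{gold}). We therefore consider
\be
g=\H/F\ ,\qquad F=\xi_0(\beta)\Phi+\sum_a\xi_a(\beta)E^aI_a\ ,
\label{class}
\ee
where the $\xi_i$ are polynomials of degree at most three.

A generic pair $(c,[y])$ with $c\cdot y=0$ is realized, with $\H\neq0$, by the system $\Phi=\prod_a(E^a)^{-y_a/y_0}$. By Eq.~(\ref{law}), $g$ is thus invariant exactly when $F(c,y)$ is unchanged, on the set $c\cdot y=0$, by
\be
(c,y)\to(\pi_{0a}c,\pi_{0a}y)\qquad\text{and}\qquad(c,y)\to(-\pi_{0,n+1}c,\pi_{0,n+1}y)\ .
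\ee
The cube of the product of these two maps is $(c,y)\to(-c,y)$. They therefore generate all simultaneous permutations together with $c\to-c$.

Averaging over this finite group does not alter an invariant $F$ on the set $c\cdot y=0$. We may hence assume that $F$ is symmetric and even in $c$, so that it has terms of degrees zero and two in $c$ only. A symmetric polynomial of this kind, linear in $y$, is a multiple of $\sum c_i^2y_i$ up to terms containing $\sum c_i$ or $\sum y_i$. Those terms vanish. Finally, $\sum c_i^2y_i=F_\beta$ by Euler's identity.

\begin{theorem}
\label{th:tot}
Up to a constant factor, the only metric of the form (\ref{class}) that is invariant under the total Legendre transformation and all changes of representation is
\be
g^{\rm tot}=\frac{\sum_{a,b}\Phi_{,ab}\,dE^adE^b}{\sum_a\beta_a(\beta_\Phi-\beta_a)E^aI_a}\ .
\ee
\end{theorem}

This is the Hessian normalized so that $g^{\rm tot}(X,X)=1$. It is a metric wherever $F_\beta$ and $\det\Phi_{,ab}$ are nonzero. It does not apply to ordinary systems of degree one, whose Hessian is degenerate in any case.

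For the Kerr--Newman black hole, the Smarr formula $M=2TS+2\Omega J+\phi Q$ gives $F_\beta=-2(TS+\Omega J)=-(M-\phi Q)$. In the entropy representation, $\H$ and $F_\beta$ are both multiplied by $-1/T$. In the potential ${\cal G}$, both change sign. All three potentials therefore yield
\be
g^{\rm tot}=-\frac{dT\,dS+d\Omega\,dJ+d\phi\,dQ}{M-\phi Q}\ .
\ee
Since $\Omega J\geq0$, the denominator has no zeros for $T>0$.

Consider now all the $L_P$, with the representation fixed. We allow any symmetric tensor of rank two on ${\cal T}$ with the following properties: its components are polynomial in $(\Phi,E^a,I_a)$ and linear in the weights; it is symmetric under relabeling of the $E^a$; and it has the physical dimension of $\Phi$, for independent units of $\Phi$ and the $E^a$.

Expand such a tensor in the basis $\Theta,dE^a,dI_a$. Terms containing $\Theta$ vanish on ${\cal E}$. By dimensional analysis, each remaining monomial contains exactly one factor $\Phi$, $I_a$ or $dI_a$. For each $a$, it also contains as many factors $E^a,dE^a$ as factors $I_a,dI_a$. Since two of its factors are differentials, it must be $dE^adI_a$. Hence
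\be
g=\sum_a\kappa_a\,dE^adI_a\ ,\qquad \kappa_a=\mu_0\beta_\Phi+\mu_1\beta_a+\mu_2\sum_b\beta_b\ .
\ee

For generic weights, the tensors $dE^adI_a$ are linearly independent on the system $\Phi=\sum_a(E^a)^{\beta_\Phi/\beta_a}$. The map $L_{\{b\}}$ reverses the sign of $dE^bdI_b$ and sends $\beta_b$ to $\beta_\Phi-\beta_b$. Invariance is therefore equivalent to two conditions: $\kappa_a$ is unchanged for $a\neq b$, and $\kappa_b$ changes sign. The first gives $\mu_2=0$, and the second gives $\mu_1=-2\mu_0$.

\begin{theorem}
\label{th:par}
Up to a constant factor, the only tensor induced on ${\cal E}$ from this class that is invariant under all Legendre transformations is
\be
g^{\rm par}=\sum_a(2\beta_a-\beta_\Phi)\,dE^adI_a=\sum_{a,b}(\beta_a+\beta_b-\beta_\Phi)\,\Phi_{,ab}\,dE^adE^b\ .
\ee
\end{theorem}

The same test system shows that $g^{\rm par}$ is generically nondegenerate if $\beta_\Phi\neq0$ and no $\beta_a$ equals $0$, $\beta_\Phi/2$ or $\beta_\Phi$. For ordinary systems in the energy representation, it reduces to Weinhold's tensor. The mechanism is the one used in $G^{III}$, where an odd power of $E^aI_a$ compensates the sign of $dE^adI_a$. Here the shifted weight $2\beta_a-\beta_\Phi$ plays that role.

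\section{Conclusions}
\label{sec:con}

Legendre transformations and changes of representation together generate an infinite group, which acts on the weights as $GL(n+1,\Z)$. The division into ordinary and non-ordinary systems of Ref.~\cite{qqs17} therefore refers to a preferred choice of variables. What survives every change of potential is the additive group generated by the weights, up to their common normalization.

The same group decides when homogeneity can fix an invariant metric. With all changes of representation admitted, an invariant metric exists if and only if no proper Legendre transformation is admitted. The incompatibility found in Ref.~\cite{blnq} for the family $G^{III}$ thus holds for all continuous prescriptions of finite order, with or without weights. It also follows that the dependence on the potential observed in Ref.~\cite{lad26} cannot be removed entirely by a better choice of metric.

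For the two finite groups, the metrics $g^{\rm tot}$ and $g^{\rm par}$ give the same geometry when each potential is used with its own weights, which Eq.~(\ref{gold}) does not. Their uniqueness holds within the classes stated in Sec.~\ref{sec:ide}. We have not studied the relation between their curvature singularities and phase transitions.

\end{document}
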